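# Approximation of sgn x by rational functions with prescribed poles: a two-sided spectral bound and uniform asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peherstorfer and Yuditskii found the leading term of the error of best approximation of $\operatorname{sgn}x$ on $[-1,-a]\cup[a,1]$ by Laurent polynomials with poles of orders $2k-1$ and $2m-1$, for fixed $a,k$ and $m\to\infty$. We prove that for all $a,k,m$ the error $L$ satisfies $2\lambda/(1+\lambda^2)\le L\le2\lambda$, where $\lambda$ is the norm of an explicit integral operator. The bound extends to general symmetric sets of poles. We deduce a closed formula that is asymptotically exact along every sequence $(a,k,m)$ with $L\to0$, with an explicit error bound. We also obtain complete asymptotic expansions.

## 1. Introduction

Let $0<a<1$ and $E=[-1,-a]\cup[a,1]$. Let $k,m\ge0$ be integers, and let $Q$ be a real polynomial of degree $d\ge0$ with no zeros in $\{0\}\cup[a^2,1]$. Assume $N=k+m+d\ge1$, and put

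$$L=\min_{\deg P\le2N}\ \max_{x\in E}\left|\operatorname{sgn}x-\frac{P(x)}{x^{2k}Q(x^2)}\right|.$$

Taking real and odd parts shows that $P$ may be assumed real and odd. So it makes no difference whether poles of orders $2k,2m$ or $2k-1,2m-1$ are allowed at $0,\infty$. This setting covers every prescribed set of poles off $E$, with multiplicities, that is symmetric in both coordinate axes. For $Q=1$ we write $L=L^k_m(a)$.

### Known results

The main theorem of Peherstorfer and Yuditskii [PY] states that, for fixed $a$ and $k\ge1$ and for $m\to\infty$,

$$L^k_m(a)\sim\mathcal A^k_m(a):=\frac2\pi\,\Gamma\!\left(k+\tfrac12\right)\left(\frac{1-a^2}{2a(2m-1)}\right)^{k+\frac12}\left(\frac{1-a}{1+a}\right)^{m-\frac12}.\tag{1}$$

The polynomial case $k=0$ is due to Eremenko and Yuditskii [EY1]. The diagonal $k=m$ is treated in [PY, §6] through the identity

$$L^m_m(a)=L^0_m\!\left(\frac{2\sqrt a}{1+a}\right).\tag{2}$$

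That paper also raises the question of other regimes. For $k$ proportional to $m$ it offers only a heuristic model [PY, Appendix 2].

Nazarov, Peherstorfer, Volberg and Yuditskii [NPVY] later derived the constant in (1) directly, and found a scaling limit of the extremal function. Eremenko and Yuditskii [EY2] found the leading term for polynomials on two fixed asymmetric intervals. Lukashov and Prokhorov [LP] allowed additional real poles and expressed $L$ through an implicitly determined parameter of a conformal map, without asymptotics. For the related problem of unweighted approximation of Markov functions with prescribed poles, Beckermann and Reichel [BR] gave bounds by integrals of Blaschke products.

To my knowledge, the leading terms given by (1), (2) and the symmetry $k\leftrightarrow m$, all for fixed $a$, are the best asymptotic results for $L^k_m(a)$ with $k,m\ge1$.

### New results

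Put $\alpha=k-\frac12$ and $\beta=m-\frac12$. The function

$$s(t)=\sqrt{\frac{t-a^2}{t-1}},\qquad\text{with inverse}\quad t(s)=\frac{a^2-s^2}{1-s^2},$$

maps $\widehat{\mathbb C}\setminus[a^2,1]$ conformally onto $\operatorname{Re}s>0$, and maps $(-\infty,0)$ onto $(a,1)$. Let $s_1,\dots,s_d$ be the images of the zeros of $Q$, repeated by multiplicity. Define

$$B(s)=\prod_{j=1}^d\frac{s-s_j}{s+s_j},\qquad W(s)=\left(\frac{s-a}{s+a}\right)^{\alpha}\left(\frac{1-s}{1+s}\right)^{\beta}|B(s)|\quad(a<s<1).$$

Here $B$ is a Blaschke product for the right half-plane, real on the real axis. Let $\lambda$ be the norm of the operator

$$(Kh)(s)=\frac1\pi\int_a^1\frac{h(\sigma)W(\sigma)}{s+\sigma}\,d\sigma\qquad\text{on }L^2((a,1),W\,ds),$$

and let

$$I=\frac1\pi\int_a^1W(s)\,\frac{ds}s.$$

Write $I_+$ and $I_-$ for the parts of this integral over $\{B>0\}$ and $\{B<0\}$, and put $I_*=\min(I_+,I_-)$.

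**Theorem 1 (spectral bound).** *For all $a,k,m,Q$,*

$$\frac{2\lambda}{1+\lambda^2}-2I_*\le L\le2\lambda\le I.$$

*If $Q$ has no negative zero of odd multiplicity, in particular if $Q=1$, then $I_*=0$ and*

$$\boxed{\ \frac{2\lambda}{1+\lambda^2}\le L\le2\lambda.\ }\tag{3}$$

In the regime of (1), the bound (3) determines $L$ with exponentially small relative error. The order $\lambda^2$ of that error cannot be improved (Remark 8).

The next two theorems are uniform in $a$ and in all the poles.

**Theorem 2 (arbitrary real poles).** *Let $k,m\ge1$ and let all zeros of $Q$ be positive. Put $G=-\log\max W>0$. Then*

$$\left(1-\frac1{2G}\right)I\le L\le I,\qquad\frac1{11}e^{-3G}\le L\le2e^{-G}.$$

*Hence $L\to0$ if and only if $G\to\infty$. In that case $L=I\,(1+O(1/\log(1/L)))$ with an absolute constant.*

**Theorem 3 (closed formula in all regimes).** *Let $Q=1$ and $k,m\ge1$. Put*

$$c=\sqrt{\frac{a(\alpha+a\beta)}{\beta+a\alpha}},\qquad\Lambda=\frac{2\sqrt{a(\alpha+a\beta)(\beta+a\alpha)}}{1-a^2},$$

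$$p=\frac{\alpha\Lambda}{\sqrt{\alpha^2+\Lambda^2}},\qquad q=\frac{\beta\Lambda}{\sqrt{\beta^2+\Lambda^2}}.$$

*Then $G=\alpha\log\frac{c+a}{c-a}+\beta\log\frac{1+c}{1-c}$. Define*

$$F=\frac{e^{-G}}{\pi\Lambda}\cdot\frac{(p+q)^{p+q+1}}{p^p\,q^q}\cdot\frac{\Gamma(p+1)\Gamma(q+1)}{\Gamma(p+q+2)}.$$

*Whenever $G>1$,*

$$1-\frac1{2G}\le\frac{L^k_m(a)}F\le1+\frac1{G-1}.\tag{4}$$

*In particular, $L^k_m(a)\sim F$ along every sequence $(a,k,m)$ on which $L^k_m(a)\to0$. Moreover, with absolute constants,*

$$L^k_m(a)=2\sqrt{\frac{a\alpha\beta}{\pi(1-a^2)\Lambda^3}}\;e^{-G}\left(1+O\Big(\frac1k+\frac1m+\frac1G\Big)\right)\qquad(G\ge2),\tag{5}$$

$$L^0_m(a)=\sqrt{\frac{1-a^2}{\pi a\beta}}\left(\frac{1-a}{1+a}\right)^{\beta}\left(1+O\Big(\frac1{ma}\Big)\right)\qquad(ma\ge2).\tag{6}$$

Both fractions in $W$ are at most $\frac{1-a}{1+a}$, so $G\ge(k+m-1)\log\frac{1+a}{1-a}$. For fixed $a$, the relative error in (4) is therefore $O(1/(k+m))$, whatever the ratio $k/m$. This settles all the regimes asked about in [PY]. Formula (6) makes the theorem of [EY1] quantitative and uniform in $a$.

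**Theorem 4 (complete expansions).** *Fix $a$.*

*(i) Fix $k\ge0$ and any admissible $Q$. As $m\to\infty$, there is a complete asymptotic expansion*

$$L\sim|B(a)|\,\mathcal A^k_m(a)\left(1+\frac{A_1}{2m-1}+\frac{A_2}{(2m-1)^2}+\cdots\right),$$

*where*

$$A_1=\left(k+\tfrac12\right)\left[(1-a^2)\frac{B'(a)}{B(a)}-\left(k+\tfrac32\right)\frac{1+a^2}{2a}\right].$$

*(ii) Let $Q=1$ and $(k,m)=(jk_0,jm_0)$ with fixed $k_0,m_0\ge1$. As $j\to\infty$, the last factor in (5) has a complete asymptotic expansion in powers of $1/j$.*

In [PY], formula (1) is also read as a result on relative polynomial approximation of odd powers of $|x|$. Our bounds extend to all positive powers that are not even integers.

**Theorem 5 (real powers).** *Let $n$ be an integer and let $\alpha\in(0,n)$ be a non-integer. Define $W,\lambda,G,F$ as above, with $\beta=n-\alpha$ and $Q=1$. Then $\lambda<1$, and*

$$\mathcal E=\min_{\deg P\le2n}\ \max_{x\in E}\left|1-\frac{P(x)}{|x|^{2\alpha}}\right|$$

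*satisfies*

$$\frac{2\lambda|\sin\pi\alpha|}{1+\lambda^2\sin^2\pi\alpha}\le\mathcal E\le\frac{2\lambda|\sin\pi\alpha|}{1-\lambda^2\cos^2\pi\alpha}.$$

*For $G\ge2$ we have $\mathcal E=|\sin\pi\alpha|\,F\,(1+O(1/G))$ with an absolute constant.*

Asymmetric intervals, as in [EY2], are not treated here.

**Method and credit.** We build an equioscillating function from the top eigenfunction of $K$. This is the idea of the Carathéodory–Fejér method [GT], which is closely tied to the theory of Hankel operators [AAK]. The variable $s$ appears in [NPVY], as does the use of a Cauchy integral to solve the limit problem. The quantities $c$ and $G$ have counterparts in the model of [PY], and the integral $I$ and the even-multiplicity condition have precedents in [BR].

The new observation concerns the jump of the equioscillating function across its cut. It agrees pointwise with the required jump, up to a factor between $1$ and $1+\lambda^2$. Positivity of the dual measures turns this into (3), with no limit process.

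## 2. The operator

In this section $W$ may be any integrable weight on $(a,1)$ that is positive almost everywhere. Let

$$d\mu(u)=\frac{W(e^u)}{\pi I}\,du.$$

This is a probability measure on $(\log a,0)$. Let $V$ be its variance, and put $\kappa=2\lambda/I$. For $r\ge1$ let

$$\tau_r=\int\prod_{i=1}^r\operatorname{sech}\frac{u_i-u_{i+1}}2\,d\mu(u_1)\cdots d\mu(u_r),\qquad u_{r+1}=u_1.$$

**Lemma 6.** *The number $\lambda$ is an eigenvalue of $K$ with a strictly positive eigenfunction. Moreover,*

$$\lambda\le\sup W,\qquad1-\frac V4\le\kappa\le1,\qquad0\le\tau_r-\kappa^r\le\left(\frac V4\right)^r.$$

*Proof.* The substitution $g(u)=e^{u/2}h(e^u)$ shows that $K$ is unitarily equivalent to $\frac I2\mathcal K$, where $\mathcal K$ has kernel $\operatorname{sech}\frac{u-v}2$ on $L^2(\mu)$. With $s=e^u$ and $\sigma=e^v$, this kernel equals

$$\frac{2\sqrt{s\sigma}}{s+\sigma}=\int_0^\infty\sqrt{2s}\,e^{-sy}\,\sqrt{2\sigma}\,e^{-\sigma y}\,dy.$$

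So $\mathcal K$ is positive semidefinite with trace $1$, and its top eigenvalue is $\kappa\le1$.

Replacing $g$ by $|g|$ does not decrease the quadratic form. Hence there is a nonnegative top eigenfunction, and the eigenvalue equation makes it strictly positive.

Testing on $g=1$ and using $\operatorname{sech}x\ge1-x^2/2$ gives $\kappa\ge1-V/4$. The other eigenvalues are nonnegative and have sum $1-\kappa\le V/4$. Since $\tau_r=\operatorname{tr}\mathcal K^r$, the bounds on $\tau_r-\kappa^r$ follow.

Finally, on $L^2(du)$ the operator $K$ has kernel $\sqrt{W(e^u)}\,\frac1{2\pi}\operatorname{sech}\frac{u-v}2\,\sqrt{W(e^v)}$. The middle factor is a positive convolution kernel with integral $1$, so $\lambda\le\sup W$. ∎

## 3. The spectral bound

To cover Theorem 5 as well, in this section let $\alpha,\beta>-1$ be any non-integers such that $N=\alpha+\beta+d+1$ is a positive integer. Put

$$J=[a^2,1],\qquad w(t)=t^\alpha Q(t),\qquad\mathcal V=\{P/w:\ P\text{ real},\ \deg P<N\}\subset C(J).$$

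After the substitution $t=x^2$, both $L$ and $\mathcal E$ equal $\operatorname{dist}(1,\mathcal V)$ for the corresponding parameters.

### Duality

For $T=\{t_0<\dots<t_N\}\subset J$, put $\omega_T(t)=\prod_j(t-t_j)$ and

$$\ell_T(g)=\gamma_T\sum_{j=0}^N\frac{w(t_j)g(t_j)}{\omega_T'(t_j)},\qquad\gamma_T^{-1}=\sum_{j=0}^N\left|\frac{w(t_j)}{\omega_T'(t_j)}\right|.$$

This functional has norm $1$, annihilates $\mathcal V$, and has coefficients of alternating sign. By Chebyshev's alternation theorem,

$$\operatorname{dist}(1,\mathcal V)=\max_T|\ell_T(1)|.$$

Suppose that $f$ is holomorphic in $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous up to each side of $(-\infty,0)$. Suppose also that, for some $\eta>0$, we have $f=O(|t|^{\eta-1})$ at $0$ and $f=O(|t|^{N-\eta})$ at $\infty$. The residue theorem on a keyhole contour gives

$$\sum_j\frac{f(t_j)}{\omega_T'(t_j)}=-\frac1\pi\int_{-\infty}^0\frac{\operatorname{Im}f(t-i0)}{\omega_T(t)}\,dt.\tag{7}$$

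The polynomial $\omega_T$ has constant sign on $(-\infty,0)$. On that half-line define the finite positive measure

$$d\nu_T=\frac{\gamma_T}\pi\,\frac{|t|^\alpha|Q(t)|}{|\omega_T(t)|}\,dt.$$

We identify $t\in(-\infty,0)$ with $s=s(t)\in(a,1)$. A direct computation gives

$$\frac{Q(t(s))}{B(s)}=\text{const}\cdot\frac{\prod_j(s+s_j)^2}{(1-s^2)^d},\tag{8}$$

with a nonzero real constant. So $\operatorname{sgn}Q$ and $\operatorname{sgn}B$ agree on this interval up to one fixed sign. Taking $f=w$ in (7), we obtain

$$\operatorname{dist}(1,\mathcal V)=|\sin\pi\alpha|\,\max_T\left|\int\operatorname{sgn}B\,d\nu_T\right|.\tag{9}$$

### An exact identity for the eigenvalue

**Proposition 7.** *Let $\chi>0$ be constant on each component of $(a,1)\setminus\{B=0\}$. Let $\lambda_\chi$ be the norm of $K$ with $W$ replaced by $\chi W$. Then there is a continuous function $X$ on $(a,1)\setminus\{B=0\}$ with $\operatorname{Im}X=\chi$ such that*

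$$2\lambda_\chi=\max_T\left|\int\left(\chi+\lambda_\chi^2\operatorname{Im}\frac{e^{2\pi i\beta}}X\right)d\nu_T\right|.\tag{10}$$

*Proof.* Within this proof write $\lambda$ for $\lambda_\chi$.

**Step 1: the eigenfunction.** Let $h>0$ be the eigenfunction from Lemma 6, and put $\rho=\chi Wh$. The equation

$$\lambda h(s)=\frac1\pi\int_a^1\frac{\rho(\sigma)}{s+\sigma}\,d\sigma$$

extends $h$ holomorphically to $\mathbb C\setminus[-1,-a]$. The extension has no zeros: $\operatorname{Im}h\ne0$ off the real axis, $h>0$ on $(-a,\infty)$, and $h<0$ on $(-\infty,-1)$. Also $\operatorname{Re}h>0$ for $\operatorname{Re}s\ge0$, and $sh(s)$ has a positive limit at $\infty$.

**Step 2: a comparison function.** On $\widehat{\mathbb C}\setminus E$ define, with principal powers,

$$b(s)=B(s)\left(\frac{s-a}{s+a}\right)^{\alpha+\beta}\left(\frac{s-1}{s-a}\right)^{\beta}\left(\frac{s+1}{s+a}\right)^{-\beta},\qquad U(s)=-\frac{h(-s)}{b(s)h(s)}.$$

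These functions are meromorphic there, because $\alpha+\beta$ is an integer. They satisfy

$$b(-s)b(s)=1,\qquad U(-s)U(s)=1,\qquad U(\bar s)=\overline{U(s)},\qquad U(\infty)=1.$$

Thus $U+1/U$ is even in $s$. Since $t$ is a Möbius function of $s^2$,

$$R(t)=\lambda\left(U(s)+\frac1{U(s)}\right)$$

is a meromorphic function of $t\in\mathbb C\setminus(-\infty,0]$.

By Step 1, $BU$ is holomorphic and zero-free on $\{\operatorname{Re}s\ge0\}\setminus[a,1]$, including at $\infty$. So by (8), $f=wR$ is holomorphic in $\mathbb C\setminus(-\infty,0]$. It is real on $(0,\infty)$.

**Step 3: equioscillation.** Let $s=iy$ with $y$ going from $0$ to $\infty$. Then $t$ increases from $a^2$ to $1$, and $|U|=1$. Write $U=e^{i\theta}$, so that $R=2\lambda\cos\theta$.

Along this path $\arg h$ goes from $0$ to $-\pi/2$. Hence the argument of $h(-s)/h(s)$ increases by $\pi$. The arguments of the four factors of $b$ change by $-\pi d$, $-\pi(\alpha+\beta)$, $0$ and $0$. So the net increase of $\theta$ is $\pi N$.

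Since $U(\infty)=1$, the function $R$ takes the values $\pm2\lambda$ alternately at $N+1$ points of $J$. Also $|R|\le2\lambda$ on $J$. Therefore

$$\max_T|\ell_T(R)|=2\lambda.\tag{11}$$

**Step 4: $f$ satisfies the hypotheses of (7).** Put

$$C(s)=\lambda h(-s)=\frac1\pi\int_a^1\frac{\rho(\sigma)}{\sigma-s}\,d\sigma.$$

The density $\rho$ is locally Lipschitz on $(a,1)$, because $\chi$ jumps only at zeros of $B$. By the Plemelj–Privalov theorem, $C$ extends continuously to $(a,1)$ from above, with $\operatorname{Im}C(s+i0)=\rho(s)$. By (8), $QU$ extends continuously to $(a,1)$ from above. So does $Q/U$, except possibly at zeros of $B$.

Let $s_*\in(a,1)$ be a zero of $B$ of multiplicity $l$, and let $s=x+iy$, $y>0$, be close to $s_*$. Consider the real interval of length $y$ at distance $y$ from $x$, on the side away from $s_*$. On this interval $|\sigma-s_*|\ge|s-s_*|$, and the Poisson kernel for $s$ is at least $1/(5\pi y)$. Since $\operatorname{Im}C$ is the Poisson integral of $\rho\ge0$, we get

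$$\operatorname{Im}C(s)\ge\text{const}\cdot|s-s_*|^l.$$

Thus $1/U$ is bounded near $s_*$, and $Q/U\to0$ there. This proves continuity from above. Continuity from below follows by conjugation.

Near $a$ we have $\rho(\sigma)=(\sigma-a)^\alpha\phi(\sigma)$, with $\phi$ analytic and $\phi(a)>0$. The standard endpoint formula for Cauchy integrals (see [M, Ch. 4]) gives

$$C(s)=-\frac{(a-s)^\alpha\phi(s)}{\sin\pi\alpha}+\text{a function holomorphic at }a.$$

For $\alpha>0$ we also have $C(a)>0$. Hence in all cases $|C(s)|\asymp|s-a|^{\min(\alpha,0)}$, and so $|U|\asymp|s-a|^{-\max(\alpha,0)}$ near $a$. In the same way, $|U|\asymp|s-1|^{-\max(\beta,0)}$ near $1$.

Now $|s-a|\asymp|t|$ as $t\to0$, and $|s-1|\asymp1/|t|$ as $t\to\infty$. Therefore

$$f=O\big(|t|^{\min(\alpha,0)}\big)\ \text{ at }0,\qquad f=O\big(|t|^{N-1-\min(\beta,0)}\big)\ \text{ at }\infty.$$

These bounds suffice because $\alpha,\beta>-1$.

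**Step 5: the jump.** For $s\in(a,1)$ with $B(s)\ne0$, put

$$X(s)=\frac{C(s+i0)}{W(s)h(s)}.$$

Then $\operatorname{Im}X=\chi$. Since $b(s+i0)=e^{i\pi\beta}(\operatorname{sgn}B)\,W$, we have

$$\lambda U(s+i0)=-(\operatorname{sgn}B)\,e^{-i\pi\beta}X.$$

The boundary point $s+i0$ corresponds to $t-i0$, where $w=e^{-i\pi\alpha}|t|^\alpha Q(t)$. Using $\alpha+\beta\in\mathbb Z$ and (8), we get

$$f(t-i0)=\pm|t|^\alpha|Q(t)|\left(X+\frac{\lambda^2e^{2\pi i\beta}}X\right),$$

with a sign independent of $t$. Substituting this in (7) and using (11) gives (10). ∎

### Proof of Theorem 1

Here $|\sin\pi\alpha|=1$ and $e^{2\pi i\beta}=-1$. So (10) reads

$$2\lambda_\chi=\max_T\int\chi\left(1+\frac{\lambda_\chi^2}{|X|^2}\right)d\nu_T.\tag{12}$$

Put $M=\sup_T\int d\nu_T$. For $\chi=1$ we have $|X|\ge\operatorname{Im}X=1$, and hence

$$M\le2\lambda\le(1+\lambda^2)M.$$

Let $S_\pm=\{\pm B>0\}$. By (9), $L=\max_T|\nu_T(S_+)-\nu_T(S_-)|$. So, for either choice of sign,

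$$M-2\sup_T\nu_T(S_\pm)\le L\le M.$$

Now take $\chi=1$ on $S_\pm$ and $\chi=\eta>0$ on $S_\mp$. By (12) and the bound $\kappa\le1$ of Lemma 6, applied to the weight $\chi W$,

$$\nu_T(S_\pm)\le2\lambda_\chi\le I_\pm+\eta I_\mp.$$

Letting $\eta\to0$ gives $M-2I_*\le L\le M$. Together with the bounds on $M$ and with $2\lambda\le I$, this proves the general inequality.

If $Q$ has no negative zero of odd multiplicity, then one of $S_\pm$ is empty, so $I_*=0$. ∎

**Remark 8 (sharpness).** Take $k=0$, $m=1$, $Q=1$ and $a=e^{-2\epsilon}$, with $\epsilon\to0$. Then $L=\frac{1-a}{1+a}=\tanh\epsilon$. On the other hand,

$$I=\frac{2\epsilon}\pi\int_0^1\sqrt{\frac{\tanh(\epsilon(1-y))}{\tanh(\epsilon y)}}\,dy=\epsilon\left(1-\frac{\epsilon^2}{12}+O(\epsilon^4)\right),\qquad V=\frac{\epsilon^2}4+O(\epsilon^4).$$

Lemma 6 with $r=2$ gives $\kappa=1-\epsilon^2/16+O(\epsilon^4)$. Hence

$$\frac L{2\lambda}=1-\frac34\lambda^2+O(\lambda^4).$$

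## 4. Uniform asymptotics

Assume now that $\alpha,\beta>0$ and that all zeros of $Q$ are positive. Then every $s_j$ lies in $(0,a)\cup(1,\infty)$. For $v>0$ put

$$\psi(v)=\log\coth\frac v2=2\sum_{j\ge1,\ j\text{ odd}}\frac{e^{-jv}}j.$$

This function satisfies

$$\psi''\ge\psi>0,\qquad-\psi'(v)=\frac1{\sinh v}=\sinh\psi(v).$$

On $(\log a,0)$ we have

$$\Phi(u):=-\log W(e^u)=\alpha\psi(u-\log a)+\beta\psi(-u)+\sum_j\psi(|u-\log s_j|).$$

Hence $\Phi''\ge\Phi\ge G>0$, and $\Phi\to\infty$ at both endpoints.

Let $u_0$ be the minimum point of $\Phi$. Then $(u-u_0)\Phi'(u)\ge G(u-u_0)^2$. Integration by parts gives $\int(u-u_0)\Phi'\,d\mu=1$. Therefore

$$V\le\int(u-u_0)^2\,d\mu\le\frac1G.\tag{13}$$

By Lemma 6,

$$\left(1-\frac1{4G}\right)I\le2\lambda\le I,\qquad\lambda\le e^{-G}.\tag{14}$$

### Proof of Theorem 2

Both upper bounds follow from (3) and (14). Since $\lambda^2\le e^{-2G}\le1/(4G)$, the same inequalities give

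$$L\ge2\lambda-2\lambda^3\ge2\lambda-\frac I{4G}\ge\left(1-\frac1{2G}\right)I.$$

It remains to prove $L\ge e^{-3G}/11$. Write $\Phi=\sum n_i\psi_i$ as above, where each coefficient $n_i$ is at least $\frac12$. By convexity of $\sinh$ on $[0,\infty)$,

$$|\Phi'|\le\sum n_i\sinh\psi_i\le\frac12\sum\sinh(2n_i\psi_i)\le\frac12\sinh2\Phi.$$

So the set $\{\Phi\le G+\frac12\}$ contains $\Delta=[u_0-\delta,u_0+\delta]$, where $\delta=1/\sinh(2G+1)$. Note that $2e^{-2G-1}\le\delta<1$. Testing $\mathcal K$ on the indicator of $\Delta$ gives

$$\lambda\ge\frac{\operatorname{sech}\delta}{2\pi}\int_\Delta e^{-\Phi}\,du\ge\frac{2e^{-3/2}}{\pi\cosh1}\,e^{-3G}>\frac{e^{-3G}}{11}.$$

Finally $L\ge\lambda$ by (3), because $\lambda<1$. ∎

### Proof of Theorem 3

Let $Q=1$. We compare $I$ with a Beta integral. This comparison is valid for all real $\alpha,\beta>0$.

Put $v_1=u_0-\log a$ and $v_2=-u_0$. The equation $\Phi'(u_0)=0$ says $\alpha/\sinh v_1=\beta/\sinh v_2$. Solving it gives $e^{u_0}=c$, and hence the stated value of $G$. It also gives

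$$\frac\alpha{\sinh v_1}=\frac\beta{\sinh v_2}=\Lambda,\qquad\tanh v_1=\frac p\Lambda,\qquad\tanh v_2=\frac q\Lambda.$$

On the interval $Z=(-p/\Lambda,\,q/\Lambda)\subset(-v_1,v_2)$ define

$$\Psi(z)=-p\log\left(1+\frac{\Lambda z}p\right)-q\log\left(1-\frac{\Lambda z}q\right).$$

This function is convex, with $\Psi(0)=\Psi'(0)=0$. Euler's Beta integral gives

$$F=\frac{e^{-G}}\pi\int_Ze^{-\Psi(z)}\,dz.\tag{15}$$

By the addition formula for $\sinh$, for $-v_1<v<v_2$,

$$\Phi'(u_0+v)=\frac\beta{\sinh(v_2-v)}-\frac\alpha{\sinh(v_1+v)}=\operatorname{sech}v\cdot\Psi'(\tanh v).$$

This expression has the sign of $v$. Its modulus is at least $\operatorname{sech}^2v\,|\Psi'(\tanh v)|$. For $v\in Z$ its modulus is at most $|\Psi'(v)|$, by convexity of $\Psi$. Integrating from $0$ to $v$, we obtain

$$\Phi(u_0+v)-G\ge\Psi(\tanh v)\quad(-v_1<v<v_2),$$

$$\Phi(u_0+v)-G\le\Psi(v)\quad(v\in Z).$$

The second inequality and (15) give $F\le I$. Substituting $z=\tanh v$ in (15), the first inequality gives

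$$F\ge I\int\operatorname{sech}^2(u-u_0)\,d\mu(u).$$

By $\operatorname{sech}^2v\ge1-v^2$ and (13), we conclude that

$$\left(1-\frac1G\right)I\le F\le I.\tag{16}$$

Together with Theorem 2, this proves (4). It also proves that $L\sim F$ whenever $L\to0$.

For (5), note that $\psi(v)\le1/\sinh v$ implies $G\le2\Lambda$. Hence

$$\frac1p+\frac1q\le\frac1\alpha+\frac1\beta+\frac4G.$$

For $G\ge2$, Stirling's formula now gives

$$F=\frac{e^{-G}}{\pi\Lambda}\sqrt{\frac{2\pi pq}{p+q}}\left(1+O\Big(\frac1k+\frac1m+\frac1G\Big)\right).$$

Moreover,

$$\frac{p+q}{pq}=\frac{\coth v_1+\coth v_2}\Lambda=\frac{\sinh(v_1+v_2)}{\Lambda\sinh v_1\sinh v_2}=\frac{(1-a^2)\Lambda}{2a\alpha\beta}.$$

With (4), this proves (5).

For (6), write $a=2\sqrt{a_0}/(1+a_0)$ with $0<a_0<1$. By (2), $L^0_m(a)=L^m_m(a_0)$. For the latter problem,

$$c=\sqrt{a_0},\qquad\Lambda=\frac{2\beta\sqrt{a_0}}{1-a_0},\qquad G=\beta\log\frac{1+a}{1-a}\ge ma.$$

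The prefactor in (5) becomes

$$\frac{1-a_0}{\sqrt{2\pi\beta\sqrt{a_0}\,(1+a_0)}}=\sqrt{\frac{1-a^2}{\pi a\beta}}.$$

This proves (6). ∎

### Proof of Theorem 5

By (14), $\lambda\le e^{-G}<1$. Apply Proposition 7 with $\chi=1$. Since $\operatorname{Im}X=1$, the point $1/X$ lies on the circle $|z+i/2|=1/2$. Using $\cos2\pi\beta=\cos2\pi\alpha$, we get

$$-\cos^2\pi\alpha\le\operatorname{Im}\frac{e^{2\pi i\beta}}X\le\sin^2\pi\alpha.$$

So the integrand in (10) is positive. With $M=\sup_T\int d\nu_T$, it follows that

$$(1-\lambda^2\cos^2\pi\alpha)M\le2\lambda\le(1+\lambda^2\sin^2\pi\alpha)M.$$

By (9), $\mathcal E=|\sin\pi\alpha|\,M$, which gives the two-sided bound. The last assertion follows from (14) and (16). ∎

## 5. Proof of Theorem 4

We first expand $I$ and the moments of $\mu$, and then pass to $L$.

**The integrals in case (i).** Put $u_*=\log a$ and $v=u-u_*$. Then

$$W(ae^v)=\tanh^\alpha(v/2)\,|B(ae^v)|\,e^{-\beta\varphi(v)},\qquad\varphi(v)=\log\frac{1+ae^v}{1-ae^v}.$$

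The function $\varphi$ is increasing, with

$$\varphi'(0)=\frac{2a}{1-a^2},\qquad\frac{\varphi''(0)}{\varphi'(0)^2}=\frac{1+a^2}{2a}.$$

Also $B(a)\ne0$, because $Q(0)\ne0$. Watson's lemma gives a complete expansion of $I$ in powers of $1/\beta$. It begins

$$I=\frac{|B(a)|\,\Gamma(\alpha+1)\,e^{-\beta\varphi(0)}}{\pi\,2^\alpha\,(\beta\varphi'(0))^{\alpha+1}}\left[1+\frac{(\alpha+1)\,aB'(a)}{\beta\varphi'(0)B(a)}-\frac{(\alpha+1)(\alpha+2)\varphi''(0)}{2\beta\varphi'(0)^2}+\cdots\right].$$

In the notation of the theorem, this says

$$I=|B(a)|\,\mathcal A^k_m(a)\left(1+\frac{A_1}{2m-1}+\cdots\right).$$

By the same lemma, each moment $\int(u-u_*)^l\,d\mu$ is $O(m^{-l})$ and has a complete expansion in powers of $1/m$. Since $B$ has constant sign near $a$, the ratio $I_*/I$ is exponentially small.

**The integrals in case (ii).** Here

$$W(e^u)=D(u)\,e^{-j\Phi_0(u)},\qquad\Phi_0(u)=k_0\psi(u-\log a)+m_0\psi(-u).$$

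The function $D$ is independent of $j$, positive, integrable, and analytic on $(\log a,0)$. The function $\Phi_0$ has a unique minimum point $u_*$, which is interior and nondegenerate.

Laplace's method expands $j^{1/2}e^{j\Phi_0(u_*)}I$ in integer powers of $1/j$, with a positive leading term. It also expands each moment $\int(u-u_*)^l\,d\mu$ in integer powers of $1/j$, and gives $\int|u-u_*|^l\,d\mu=O(j^{-l/2})$. In this case $I_*=0$.

**Passing from $I$ to $L$.** In both cases $\lambda\le I/2$ is exponentially small. So Theorem 1 gives, for some $\eta>0$,

$$L=\kappa I\,\big(1+O(e^{-\eta m})\big).$$

Fix $r$. Expand the integrand of $\tau_r$ by Taylor's formula at $(u_*,\dots,u_*)$, with remainder of order $2r$. The integrated remainder is $O(m^{-r})$, and every other term is a constant times a product of moments. Hence $\tau_r$ has an expansion in powers of $1/m$ up to $O(m^{-r})$, with leading term $1$.

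By Lemma 6, $\kappa^r=\tau_r+O(m^{-r})$. Taking the $r$-th root gives an expansion of $\kappa$ up to $O(m^{-r})$. Since $r$ is arbitrary, $\kappa$ has a complete expansion, and therefore so does $L$.

In case (i), $V=O(m^{-2})$, so $\kappa=1+O(m^{-2})$ and the coefficient $A_1$ is unchanged. This proves (i).

In case (ii), $G$ and $\Lambda$ are analytic in $(\alpha,\beta)$ and homogeneous of degree one. So the explicit factor in (5) equals $j^{-1/2}e^{-j\Phi_0(u_*)}$ times a function of $1/j$ that is analytic and nonzero at $0$. Dividing by this factor proves (ii). ∎
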